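\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QZl}{\mathbb Q_l/\mathbb Z_l}
\newcommand{\nH}{H^3_{\mathrm{nr}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of Pirutka's theorem on the degree three
unramified cohomology of a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pirutka proved that $\nH(X\times C,\QZl(2))$ vanishes when $C$ is a curve
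over a finite field and $X$ belongs to a class of surfaces containing the
geometrically rational ones. We give a short proof under the same hypotheses.
It applies the Bloch--Ogus sequence to the threefold $X\times C$ with
divisible coefficients, and needs neither algebraic $K$-theory nor class
field theory.
\end{abstract}

\section{Introduction}

Consider a smooth projective threefold $V$ over a finite field $\FF$, fibred
over a curve with smooth geometrically integral generic fibre, and a prime $l$
invertible in $\FF$. Colliot-Th\'el\`ene and Kahn \cite{CTK} showed that the
vanishing of $\nH(V,\QZl(2))$, together with the Tate conjecture for divisors
on $V$, has an arithmetic consequence: the Brauer--Manin obstruction is then
the only obstruction to the existence of a zero-cycle of degree prime to $l$
on the generic fibre. They conjectured this vanishing for geometrically
uniruled $V$. Parimala and Suresh \cite{PS} obtained it for conic bundles over
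surfaces, and Pirutka \cite{Pi} for the products described below. The purpose
of this note is to simplify the proof of her theorem.

We write $\bar k$ for a separable closure of a field $k$. For a $k$-variety
$W$ and an extension $L/k$, we put $W_L=W\times_kL$ and $\bar W=W_{\bar k}$.

\begin{theo}[Pirutka]\label{main}
Let $X$ be a surface and $C$ a curve over a finite field $\FF$ of
characteristic $p$, both smooth, projective and geometrically integral. Put
$K=\FF(C)$ and assume:
\begin{itemize}
\item[$\mathrm{(H1)}$] $H^1(\bar X,\mathcal O_{\bar X})=0$;
\item[$\mathrm{(H2)}$] $b_2(\bar X)=\rho(\bar X)$;
\item[$\mathrm{(H3)}$] $\NS(\bar X)$ is torsion free;
\item[$\mathrm{(H4)}$] $A_0(X_{\bar K})=0$.
\end{itemize}
Then $\nH(X\times C,\QZl(2))=0$ for every prime $l\neq p$.
\end{theo}

Geometrically rational surfaces and Shioda-supersingular $K3$ surfaces are
examples; see \cite{Pi}.

The proof in \cite{Pi} lifts an unramified class to the \'etale cohomology of
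$V=X\times C$, and then shows that the lift dies at the generic point. The
lifting is done first on $X_K$, with finite coefficients. This requires the
vanishing of $A_0(X_K)$ up to $p$-torsion, obtained from universal torsors,
$\mathcal K_2$-cohomology and a Hasse principle for tori. A comparison of
residue maps then extends the lift to $V$. The second half uses the
Merkurjev--Suslin theorem, Galois descent for $H^1(-,\mathcal K_2)$, and the
vanishing of $\nH$ for surfaces over $\FF$.

Later treatments assume that $A_0(X_\Omega)$ is torsion for every
algebraically closed field $\Omega\supset\FF$. Colliot-Th\'el\`ene and Scavia
\cite[Th\'eor\`eme 1.1]{CTS} start from the descent sequence of
\cite[Th\'eor\`eme 6.8]{CTK}, which rests on $K$-theory and on Deligne's
theorem on weights. Another route passes through the integral Tate conjecture
for one-cycles, studied for these products by Scavia \cite{Sc}. From that
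conjecture one gets the divisibility of $\nH$ by \cite[Th\'eor\`eme 2.2]{CTK},
which uses weight two motivic cohomology, and one concludes by a decomposition
of the diagonal. See \cite{SS1} for this route, and Tian \cite{Ti} for
arbitrary fibrations in geometrically rational surfaces.

We keep Pirutka's two-step plan, but work on $V$ itself and with coefficients
$\QZl$ throughout. The obstruction to lifting then lies in
$CH^2(V)\otimes\QZl$, where torsion cycles disappear. So we only need
$A_0(X_K)$ to be a torsion group, which is immediate from (H4). This is
Section \ref{zc}. In Section \ref{end} we write each class of $H^3(V,\QZl(2))$
as the corestriction of a sum of cup products with divisors of $X$; such a
class vanishes away from these divisors. The K\"unneth formula and Lang's
theorem are already used at this stage in \cite{Pi}. The idea of making the
Galois action on $\NS(\bar X)$ trivial by means of a surjective corestriction
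appears, for classes in $H^4(V,\ZZ_l(2))$, in the proof of
\cite[Th\'eor\`eme 4.1]{Sc}, and Scavia credits it to Colliot-Th\'el\`ene; see
also \cite[\S2.2]{SS2}. We use it one degree lower, where it gives the generic
vanishing directly.

\subsection{Background and notation}

Fix a prime $l\neq p$. The letter $n$ denotes a power of $l$. We put
$\Lambda=\QZl$ and $\Lambda(j)=\varinjlim_n\mu_n^{\otimes j}$. Cohomology is
\'etale. Let $q$ be the cardinality of $\FF$, let $\sigma:x\mapsto x^q$ be the
Frobenius element of $\mathrm{Gal}(\bar\FF/\FF)$, let $V=X\times C$, and let
$J$ be the Jacobian of $C$. As usual, $A_0$ is the Chow group of zero-cycles
of degree zero, $b_i$ is the $i$-th Betti number, and $\rho$ is the rank of
the N\'eron--Severi group. A bar over a class denotes its base change to
$\bar\FF$.

We use the Kummer sequence, Poincar\'e duality and the K\"unneth formula
\cite{Mi}, and the following classical facts.

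\paragraph{Unramified cohomology.}
The group $\nH(V,\mu_n^{\otimes2})$ consists of the classes in
$H^3(\FF(V),\mu_n^{\otimes2})$ with zero residue at every discrete valuation
of rank one. Its direct limit over $n$ is the subgroup $\nH(V,\Lambda(2))$ of
$H^3(\FF(V),\Lambda(2))$. As for any smooth projective variety, the
Bloch--Ogus spectral sequence gives an exact sequence
\begin{equation}\label{BO}
H^3(V,\Lambda(2))\xrightarrow{\res}\nH(V,\Lambda(2))\to
CH^2(V)\otimes\Lambda\xrightarrow{\cl}H^4(V,\Lambda(2)),
\end{equation}
where $\res$ is restriction to the generic point and $\cl$ is the cycle map
(\cite{BO} and \cite[Theorem 4.1.1]{CT}; the sequence is used with these
coefficients in \cite{CTK}).

\paragraph{Cycles.}
Extension of the ground field has torsion kernel on Chow groups. For an
algebraic extension, the only case we need, this follows by taking the norm
from a finite subextension. The cycle map commutes with proper push-forward
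\cite[\S6]{Lau}.

\paragraph{Finite fields.}
A geometrically integral $\FF$-variety has a zero-cycle of degree one
\cite{LW}. The group $J(\bar\FF)$ is torsion, and $\sigma^m-1$ is surjective
on it for every $m\geq1$ \cite{La}. Hence $\sigma^m-1$ is also surjective on
its $l$-primary component, which is $H^1(\bar C,\Lambda(1))$.

For an $\FF$-variety $W$, the Hochschild--Serre spectral sequence reduces to
exact sequences
\begin{equation}\label{HS}
0\to H^{i-1}(\bar W,\Lambda(j))/(\sigma-1)\to H^i(W,\Lambda(j))\to
H^i(\bar W,\Lambda(j))^{\sigma}\to0.
\end{equation}
If $E\subset\bar\FF$ has degree $m$ over $\FF$, the corestriction
$\Cor:H^i(W_E,\Lambda(j))\to H^i(W,\Lambda(j))$ commutes with restriction to
open subsets of $W$, and
\begin{equation}\label{cores}
\overline{\Cor\beta}=(1+\sigma+\dots+\sigma^{m-1})\,\bar\beta .
\end{equation}

\subsection{Consequences of (H1)--(H3)}

For a divisor class $D$ on $X$ and $a\in H^1(C,\Lambda(1))$, put
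\[
D\cup a=\pr_X^*c_1(D)\cup\pr_C^*a\in H^3(V,\Lambda(2)),
\]
where $c_1(D)\in H^2(X,\ZZ_l(1))$ is the first Chern class. We use the same
notation over algebraic extensions of $\FF$.

\begin{lem}\label{kun}
Assume $\mathrm{(H1)}$--$\mathrm{(H3)}$. Then $N=\Pic\bar X$ is free of rank
$\rho=\rho(\bar X)$, and there are Galois-equivariant isomorphisms
\begin{align*}
(N\oplus\ZZ)\otimes\Lambda(1)&\xrightarrow{\ \sim\ }H^2(\bar V,\Lambda(2)),\\
N\otimes H^1(\bar C,\Lambda(1))&\xrightarrow{\ \sim\ }H^3(\bar V,\Lambda(2)),
\qquad D\otimes a\mapsto D\cup a.
\end{align*}
\end{lem}

\begin{proof}
By (H1) the Picard scheme of $\bar X$ has zero tangent space. So
$N=\NS(\bar X)$, which is free by (H3). The Kummer sequence gives
$H^1(\bar X,\mu_n)=0$ and an injection $N/n\to H^2(\bar X,\mu_n)$. By
Poincar\'e duality $H^3(\bar X,\mu_n)=0$ for all $n$, so
$H^3(\bar X,\ZZ_l(1))=0$. The sequence
\[
0\to H^2(\bar X,\ZZ_l(1))\xrightarrow{\ n\ }H^2(\bar X,\ZZ_l(1))\to
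H^2(\bar X,\mu_n)\to0
\]
is therefore exact. Thus $H^2(\bar X,\ZZ_l(1))$ is free of rank $b_2$, and
$H^2(\bar X,\mu_n)$ has $n^{b_2}$ elements. By (H2) it equals $N/n$.

The groups $H^j(\bar C,\mu_n)$ are free over $\ZZ/n$, so the K\"unneth formula
gives
\[
H^2(\bar V,\mu_n^{\otimes2})=(N\oplus\ZZ)\otimes\mu_n,\qquad
H^3(\bar V,\mu_n^{\otimes2})=N\otimes H^1(\bar C,\mu_n),
\]
where $\ZZ=\NS(\bar C)$. These identifications are cup products with first
Chern classes, so they pass to the direct limit over $n$.
\end{proof}

\section{One-cycles on $V$ and reduction to $H^3(V,\QZl(2))$}\label{zc}

Push-forward along the two projections defines a map
\[
\pi:CH^2(V)=CH_1(V)\longrightarrow CH_1(X)\oplus CH_1(C)=\Pic X\oplus\ZZ .
\]
Let $T$ be its kernel. The second component of $\pi(w)$ is the degree of the
restriction of $w$ to the generic fibre $X_K$ of $\pr_C$. Restriction
therefore induces a map $r:T\to A_0(X_K)$. The next statement uses none of
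(H1)--(H4).

\begin{prop}\label{cyc}
The map $\pi$ is split surjective, and the kernel of $r$ is a torsion group.
\end{prop}

\begin{proof}
Choose zero-cycles $z$ on $X$ and $c$ on $C$ of degree one. Then
$(D,k)\mapsto D\times c+k\,(z\times C)$ is a section of $\pi$.

Let $w\in T$ with $r(w)=0$. By the localization sequence, $w$ is represented
by a cycle supported on finitely many closed fibres of $\pr_C$. Hence
$\bar w=\sum_iD_i\times y_i$ with $D_i\in\Pic\bar X$ and $y_i\in C(\bar\FF)$.
Fix $y\in C(\bar\FF)$. As $J(\bar\FF)$ is torsion, there is an integer $e>0$
such that all the divisors $e(y_i-y)$ are principal. So
\[
e\bar w=D\times y\quad\text{in }CH_1(\bar V),\qquad\text{where }
D=e\sum_iD_i .
\]
Pushing forward to $\bar X$ gives $D=e\,(\pr_X)_*\bar w=0$, since $w\in T$.
Thus $e\bar w=0$, and $w$ is torsion.
\end{proof}

\begin{cor}\label{lift}
Assume $\mathrm{(H4)}$. Then $\res:H^3(V,\Lambda(2))\to\nH(V,\Lambda(2))$ is
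surjective.
\end{cor}

\begin{proof}
By (H4), the group $A_0(X_K)$ dies over $\bar K$, so it is torsion. By
Proposition \ref{cyc}, $T$ is torsion as well. Hence $T\otimes\Lambda=0$ and
$\pi\otimes\Lambda$ is an isomorphism. In the commutative square
\begin{equation}\label{sq}
\begin{CD}
CH^2(V)\otimes\Lambda @>{\cl}>> H^4(V,\Lambda(2))\\
@V{\pi\otimes\Lambda}VV @VV{((\pr_X)_*,\,(\pr_C)_*)}V\\
(\Pic X\otimes\Lambda)\oplus\Lambda @>>> H^2(X,\Lambda(1))\oplus H^0(C,\Lambda)
\end{CD}
\end{equation}
the bottom arrow is the direct sum of the Kummer injection and the identity of
$\Lambda$. So $\cl$ is injective, and \eqref{BO} gives the result.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{end}

By Corollary \ref{lift}, it remains to see that $\res$ is the zero map. The
following proposition shows this, and so proves Theorem \ref{main}.

\begin{prop}\label{van}
Assume $\mathrm{(H1)}$--$\mathrm{(H3)}$. There is a dense open subset
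$U\subset X$ such that every class in $H^3(V,\Lambda(2))$ vanishes on
$U\times C$.
\end{prop}

\begin{proof}
Choose a finite extension $E/\FF$, of degree $m$ say, and divisors
$D_1,\dots,D_\rho$ on $X_E$ whose classes form a basis of $N$. Let $U$ be the
complement in $X$ of the images of their supports. Put
\[
M^i=H^i(\bar V,\Lambda(2)),\qquad \nu=1+\sigma+\dots+\sigma^{m-1}.
\]
By Lemma \ref{kun} we have $M^2\simeq\Lambda(1)^{\oplus(\rho+1)}$ and
$M^3\simeq H^1(\bar C,\Lambda(1))^{\oplus\rho}$, compatibly with $\sigma^m$.
The operator $\sigma^m-1$ is surjective on both groups: on the first it is
multiplication by $q^m-1$ on a divisible group, and on the second we apply
Lang's theorem. Since
\[
\sigma^m-1=(\sigma-1)\,\nu=\nu\,(\sigma-1),
\]
both $\sigma-1$ and $\nu$ are surjective on $M^2$ and on $M^3$. In particular,
by \eqref{HS}, the map $H^3(V,\Lambda(2))\to M^3$ is injective.

Let $\alpha\in H^3(V,\Lambda(2))$, and choose $x\in M^3$ with
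$\nu x=\bar\alpha$. Then
\[
(\sigma^m-1)x=(\sigma-1)\bar\alpha=0 .
\]
By Lemma \ref{kun}, $x=\sum_iD_i\cup x_i$ for unique classes
$x_i\in H^1(\bar C,\Lambda(1))$. By uniqueness each $x_i$ is fixed by
$\sigma^m$. By \eqref{HS} over $E$, we can write $x_i=\bar a_i$ with
$a_i\in H^1(C_E,\Lambda(1))$. We then have
\[
\alpha=\Cor\Big(\sum_iD_i\cup a_i\Big),
\]
because by \eqref{cores} both sides have image $\nu x$ in $M^3$. Each
$c_1(D_i)$ vanishes on $U_E$, so $\sum_iD_i\cup a_i$ vanishes on
$(U\times C)_E$. Hence $\alpha$ vanishes on $U\times C$.
\end{proof}

\begin{rem}
The same argument computes the group when (H4) is dropped. Under (H1)--(H3)
alone,
\[
\nH(X\times C,\QZl(2))\simeq A_0(X_K)\otimes\QZl .
\]
Indeed, the left side is $\ker(\cl)$ by \eqref{BO} and Proposition \ref{van}.
As $\sigma-1$ is surjective on $M^3$, the group $H^4(V,\Lambda(2))$ injects
into $M^4$. By the K\"unneth formula and the vanishing of $H^3(\bar X,\mu_n)$,
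the two push-forwards identify $M^4$ with
$H^2(\bar X,\Lambda(1))\oplus H^0(\bar C,\Lambda)$. So the right vertical
arrow of \eqref{sq} is injective, and
$\ker(\cl)=\ker(\pi\otimes\Lambda)=T\otimes\Lambda$, since $\pi$ is split.
Finally, $r$ is surjective: if $w$ is the closure in $V$ of a zero-cycle of
degree zero on $X_K$, then $w-((\pr_X)_*w)\times c$ lies in $T$ and has the
same restriction to $X_K$. As $\ker r$ is torsion,
$T\otimes\Lambda\simeq A_0(X_K)\otimes\Lambda$.
\end{rem}

\end{document}
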